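% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification 1200
\NoBlackBoxes
\define\PP{\Bbb P}
\define\g{\frak g}
\define\rank{\operatorname{rank}}

\topmatter
\title Chern classes and the conormal cycle of a singular symplectic variety\endtitle
\rightheadtext{Chern classes of symplectic varieties}
\abstract Integral Chern homology classes are constructed for singular symplectic spaces, such as symplectic quotients, by restricting the conormal cycle to a space of symplectic frames. We prove that these classes are natural under proper Poisson maps and under specialization, that they reduce mod 2 to Sullivan's Stiefel-Whitney classes, and that they include the Chern-MacPherson classes. We also show that a complex Poisson variety with finitely many leaves has no odd Chern-MacPherson classes, even in the Chow group, and we obtain a reciprocity law for the polar degrees of nilpotent orbits.\endabstract
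\endtopmatter

\document

A smooth manifold has Stiefel-Whitney classes. A complex manifold has Chern classes. So does a symplectic manifold, and the odd Chern classes of a complex symplectic manifold are zero. The first two of these four facts were extended to singular varieties by Sullivan \cite{Su} and by Schwartz \cite{Sc} and MacPherson \cite{M}. In this paper we extend the other two. We define integral Chern homology classes for singular symplectic spaces, including the quotients studied by Sjamaar and Lerman \cite{SL}. They have the formal properties of MacPherson's classes, which they contain as a special case (Theorem 4.9). We then prove that the odd Chern-MacPherson classes of a quasi-projective symplectic variety vanish in the Chow group, whatever its singularities (Corollary 5.4). A twisted form of this vanishing shows that the number of critical points of a general polynomial of degree $d$ on any nilpotent orbit is a polynomial in $d(d-1)$ (Theorem 6.1).

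We start from the paper of Fu and McCrory \cite{FM}, where Sullivan's classes are extracted from the conormal cycle, as MacPherson's had been in \cite{Sa}, \cite{Gi} and \cite{F2}. In both cases the classes come from a symmetry of the cycle: the antipodal map in the real case and the circle in the complex case. A singular symplectic space is given with no ambient complex structure, so there is no circle to use. Instead we use the fact that its conormal cycle lies in the kernel of the Poisson tensor, and so meets the span of a symplectic frame only at the origin. This gives a class on the space of frames, and the main point is that the class descends (Theorem 3.2). The space of frames is not a fiber bundle, because the Poisson tensor drops rank on the singular strata. But the loss of rank is exactly balanced by the loss of dimension.

Frames adapted to a stratification go back to Schwartz's obstruction theory \cite{Sc}, \cite{BS}, which uses an ambient complex structure and radial vector fields. Neither is needed here. On a manifold our argument reduces to the usual splitting of symplectic bundles ({\it cf\.} \cite{PW}). For singular complex symplectic varieties, the closest results known to us concern a second Chern class defined by resolution \cite{CGG} and symmetries of the Hodge filtration \cite{T}. In one respect our theory falls short of those of Sullivan and MacPherson: we do not know whether the properties listed in (4.9) determine the classes.

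\heading 1. Singular symplectic spaces\endheading

In sections 1--4, $M$ is an oriented real analytic manifold of dimension $n$. Constructible functions are subanalytic and integer-valued, $f_*\varphi$ is obtained by integrating $\varphi$ over the fibers of $f$ with respect to the Euler characteristic, and homology is Borel-Moore homology. Numbered references to \cite{FM} are to the 1995 preprint. The following is known (\cite{Su}, \cite{M}, \cite{FM, 4.14, 4.15}).

\proclaim{1.1 Theorem} $(1)$ There is a unique additive transformation $w_*$ from compactly supported mod 2 Euler functions to mod 2 homology which commutes with pushforward and takes $1_X$, for $X$ a compact manifold, to the Poincar\'e dual of the Stiefel-Whitney class of $X$.

$(2)$ There is a unique additive transformation $c^{SM}_*$ from constructible functions on compact complex varieties to integral homology which commutes with holomorphic pushforward and takes $1_X$, for $X$ nonsingular, to the Poincar\'e dual of the Chern class of $X$.

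$(3)$ On a compact complex variety, $w_{2r+1}=0$ and $w_{2r}$ is the mod 2 reduction of $c^{SM}_r$.\endproclaim

For a manifold, the conclusion of (3) requires only a nondegenerate 2-form. On a singular space it is the dual bivector, and not the form, that extends continuously across the strata.

\definition{1.2 Definition} An {\it almost symplectic variety} in $M$ is a closed subanalytic set $X$, with a subanalytic Whitney stratification by connected strata, and a continuous field of skew-symmetric forms $P_x$ on $T^*_xM$, $x\in X$, such that the kernel of $P_x$ is the conormal space of the stratum through $x$. We let $F(X)$ be the group of functions on $M$ which vanish off $X$ and are constant on strata.

A {\it morphism} from $(X,P)$ in $M$ to $(X',P')$ in $M'$ is an analytic map $f:M\to M'$, proper on $X$, such that $f(X)\subset X'$ and $P(f^*\alpha,f^*\beta)=P'(\alpha,\beta)$ at the points of $X$.\enddefinition

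The form $P$ makes the cotangent bundle of each stratum $S$ a symplectic vector bundle. Thus $S$ is even-dimensional and oriented, and it has Chern classes $c^k(S)$. No integrability condition is imposed on $P$.

\remark{Examples} (1) Let $X$ be a closed union of a locally finite family of subanalytic leaves of an analytic Poisson structure on $M$, and put $P(df,dg)=\{f,g\}$. The Whitney conditions hold at some point of each leaf, and hence at all points, because Hamiltonian flows are transitive on the leaf. The closure of a nilpotent orbit of a real semisimple Lie algebra is an example. So is the sphere $S^{2m}$, with the constant Poisson structure of $\Bbb R^{2m}$ extended by zero at infinity.

(2) Let a compact group $G$ act analytically on a compact analytic symplectic manifold, with moment map $\Phi$. Invariant functions embed $X=\Phi^{-1}(0)/G$ in a Euclidean space as a subanalytic set, and their brackets define $P$. The strata are the connected orbit type pieces, which are symplectic and satisfy the Whitney conditions \cite{SL}.

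(3) Let $X$ be a subvariety of a complex manifold $M$, with a complex analytic Whitney stratification. Let $J$ act on real covectors by $J\alpha=-\alpha\circ J$. Call a structure $P$ on $X$ {\it Hermitian} if it is $J$-invariant and $P(\alpha,J\alpha)\geq0$. Such structures always exist. Indeed, by Whitney's condition (a) the tangent space to the stratum through $x$ is lower semicontinuous in $x$. By the selection theorem \cite{Mi}, these spaces are spanned by countably many continuous vector fields $v_k$ on $X$, tangent to the strata. Take $P=\sum\epsilon_k\,v_k\wedge Jv_k$, with $\epsilon_k>0$ decreasing rapidly.\endremark

\heading 2. The conormal cycle\endheading

For a closed subset $A$ of a space $B$ we write $H^k_A(B)=H^k(B,B-A)$. If $B$ is a topological manifold, this is the homology of $A$ in the complementary degree, with coefficients twisted by the orientation of $B$. In particular $H_i(X)=H^{n-i}_X(M)$. Also
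$$H^k_A(B)=0\quad\text{for }k<c,\tag{2.1}$$
if $A$ has a finite filtration by closed sets whose successive differences are disjoint unions of manifolds of codimension at least $c$.

The conormal cycle of a constructible function $\varphi$ is a conic Lagrangian cycle in $T^*M$. We view it as a class $N(\varphi)\in H^n_\Lambda(T^*M)$, where $\Lambda$ is any closed set containing its support. We use Kashiwara's normalization \cite{KS, 9.4, 9.7}; the cycle of \cite{F1} and \cite{FM} is its image under the antipodal map. Three properties will be needed.

(2.2) The map $N$ is additive and injective, and it commutes with restriction to open sets. If $\varphi$ is constant on the strata of a Whitney stratification of $X$ and vanishes off $X$, then $N(\varphi)$ is supported in the union of the conormal bundles of the strata \cite{FM, 2.4}.

(2.3) If $n$ is even, $N(1_M)$ is the Thom class of $T^*M$.

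(2.4) Let $f:M\to M'$ be analytic, with $n'=\dim M'$. For every locally compact space $Z$ over $M'$ there is a Gysin map
$$f_!:H^k_A(M\times_{M'}Z)\to H^{k-n+n'}_{A'}(Z),$$
defined when $A$ is proper over $Z$ with image in $A'$. It is induced by the trace map of $f$, so by proper base change it commutes with pullback in $Z$. For $Z=M'$ it is the pushforward in homology. If $f$ is proper on the support of $\varphi$, and $f_d:M\times_{M'}T^*M'\to T^*M$ is the transpose of the derivative, then \cite{KS, 9.4.2}
$$N(f_*\varphi)=f_!\,f_d^*\,N(\varphi).$$

\proclaim{2.5 Lemma} Let $(X,P)$ be an almost symplectic variety, and let $K\subset T^*M|_X$ be the kernel of $P$. A constructible function $\varphi$ belongs to $F(X)$ if and only if $N(\varphi)$ is supported in $K$. The mod 2 reduction of such a function is Euler.\endproclaim

\demo{Proof} The closed set $K$ is the union of the conormal bundles of the strata, so one implication is (2.2). Conversely, suppose $N(\varphi)$ is supported in $K$. Let $d$ be the largest dimension of a stratum over which it has support, and delete the strata of smaller dimension from $M$. The remaining cycle is supported in the conormal bundles of the $d$-dimensional strata $S$. These are now closed connected submanifolds of codimension $n$. By (2.3) and (2.4), the cycle is a sum $\sum m_SN(1_S)$ there. Subtract $\sum m_S1_S$ from $\varphi$, and conclude by descending induction on $d$ and the injectivity of $N$.

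The link of a point in the closure of a stratum has only odd-dimensional strata, so its Euler characteristic is zero \cite{Su}. This proves the last statement.\qed\enddemo

\heading 3. Frames\endheading

Let $E$ be a real vector bundle of rank $n$ over a manifold $B$, with a continuous field $P$ of skew-symmetric forms. The rank of $P$ may vary.

\definition{3.1 Definition} An {\it $r$-frame} at $x\in B$ is a sequence $(\alpha_1,\beta_1,\dots,\alpha_r,\beta_r)$ in $E_x$ with
$$P(\alpha_i,\beta_j)=\delta_{ij},\qquad P(\alpha_i,\alpha_j)=P(\beta_i,\beta_j)=0.$$
We let $p:W_r\to B$ be the space of all $r$-frames.\enddefinition

The map $p$ need not be surjective, and the homotopy type of its fibers changes with the rank of $P$. Nevertheless it behaves homologically like a bundle of Stiefel manifolds.

\proclaim{3.2 Theorem} Let $Y\subset B$ be a closed stratified set and let $e\geq0$. Suppose that on each stratum the form $P$ has constant rank, and that a stratum on which the rank is $2s$ has codimension at least $n-2s-e$ in $B$. Then, with coefficients $\Bbb Z$ or $\Bbb Z/2\Bbb Z$,
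$$p^*:H^k_Y(B)\to H^k_{p^{-1}Y}(W_r)$$
is bijective for $k\leq n-2r-e$ and injective for $k=n-2r-e+1$.\endproclaim

\demo{Proof} We build $W_{j+1}$ from $W_j$, starting with $W_0=B$. Over $W_j$ the bundle $E$ is the direct sum of the span of the frame and its orthogonal complement $V_j$, a vector bundle of rank $n-2j$. Let $K_j$ be the pullback to $W_j$ of the kernel of $P$. It is a closed subset of $V_j$, and it is also the kernel of $P|V_j$.

To extend a $j$-frame one chooses $\alpha\in V_j-K_j$, and then $\beta$ in the affine hyperplane $P(\alpha,\beta)=1$ of $V_j$. So $W_{j+1}\to W_j$ factors as
$$W_{j+1}\longrightarrow V_j-K_j\longrightarrow V_j\longrightarrow W_j,$$
an affine bundle followed by an open inclusion and a vector bundle. By induction each $W_j$ is a topological manifold, and the part of $W_j$ over a stratum $S$ is a manifold with the same codimension as $S$.

The two bundle projections induce isomorphisms on cohomology with supports over $Y$. For the open inclusion, let $A$ be the part of $V_j$ over $Y$, and let $C=A\cap K_j$. There is an exact sequence
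$$H^k_C(V_j)\to H^k_A(V_j)\to H^k_{A-C}(V_j-K_j)\to H^{k+1}_C(V_j).$$
Over a stratum on which $P$ has rank $2s$, the space $W_j$ is empty if $s<j$. Otherwise $K_j$ is a subbundle of $V_j$ of corank $2s-2j$ there. So the part of $C$ over this stratum is a manifold whose codimension in $V_j$ is at least
$$(n-2s-e)+(2s-2j)=n-2j-e,$$
a bound which does not depend on $s$. By (2.1), $H^k_C(V_j)=0$ for $k<n-2j-e$. Since $j\leq r-1$, this covers all $k\leq n-2r-e+1$, and the theorem follows.\qed\enddemo

\heading 4. Symplectic Chern classes\endheading

Let $(X,P)$ be an almost symplectic variety in $M$, and let $K$ be the kernel of $P$ over $X$. Extend $P$ continuously to $M$, and let $p:W_r\to M$ be the space of $r$-frames in $T^*M$. Theorem 3.2 applies with $Y=X$ and $e=0$. Consider
$$\tau:W_r\times\Bbb R^{2r}\to T^*M,\qquad \tau(\alpha,\beta;a,b)=\sum(a_j\alpha_j+b_j\beta_j).$$
Since $P$ is nondegenerate on the span of a frame, $\tau^{-1}K=p^{-1}X\times\{0\}$. Let $U$ be the generator of $H^{2r}_{\{0\}}(\Bbb R^{2r})$ given by the coordinates $a_1,b_1,\dots,a_r,b_r$. For $\varphi\in F(X)$, the class $\tau^*N(\varphi)$ is the product of $U$ with a unique element of $H^{n-2r}_{p^{-1}X}(W_r)$. By (3.2) this element comes from a unique class on $M$.

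\definition{4.1 Definition} The $r$th {\it Chern class} of $\varphi\in F(X)$ is the class $c_r(\varphi)\in H^{n-2r}_X(M)=H_{2r}(X;\Bbb Z)$ such that
$$\tau^*N(\varphi)=p^*c_r(\varphi)\times U.$$\enddefinition

Clearly $c_r$ is additive. It does not depend on the orientation of $M$, since a change of orientation reverses the sign of both $N(\varphi)$ and the duality isomorphism. The defining equation holds for every family of frames:

\proclaim{4.2 Proposition} Let $g:B\to M$ be a continuous map from a topological manifold. Let $\alpha_j,\beta_j$ be sections of $g^*T^*M$ which form an $r$-frame at each point of $g^{-1}X$, and let $\tau_B:B\times\Bbb R^{2r}\to T^*M$ be the corresponding map. Then
$$\tau_B^*N(\varphi)=g^*c_r(\varphi)\times U.$$
In particular, $c_r(\varphi)$ does not depend on the extension of $P$.\endproclaim

\demo{Proof} If the sections form a frame everywhere, they define a map $B\to W_r$, and we pull back the equation of (4.1). In general we may replace $B$ by a neighborhood of $g^{-1}X$, by excision. On a small neighborhood, the symplectic Gram-Schmidt process converts the sections into a frame, without changing them over $g^{-1}X$. Throughout the linear homotopy from the old sections to the new ones, $\tau_B^{-1}K$ remains equal to $g^{-1}X\times\{0\}$. Hence $\tau_B^*N(\varphi)$ does not change.

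For the last statement, take for $B$ the frame space of a second extension, and use (3.2).\qed\enddemo

We compare the definition with the classical one.

\proclaim{4.3 Proposition} If $X=M$ has dimension $2m$ and $P$ is nondegenerate, then $c_r(1_M)$ is Poincar\'e dual to $c^{m-r}(M)$.\endproclaim

\demo{Proof} Orient $M$ by $P$. Over $W_r$ the cotangent bundle is the sum of a trivial symplectic bundle of rank $2r$ and the symplectic bundle $V_r$, and $\tau$ is the inclusion of the trivial summand. So the Thom class (2.3) pulls back to $e(V_r)\times U$. The Euler class $e(V_r)$ is the top Chern class of $V_r$, which is $p^*c^{m-r}(M)$.\qed\enddemo

Naturality follows from the fact that frames pull back under a morphism.

\proclaim{4.4 Theorem} If $f:(X,P)\to(X',P')$ is a morphism and $\varphi\in F(X)$, then $f_*\varphi\in F(X')$ and
$$f_*c_r(\varphi)=c_r(f_*\varphi).$$\endproclaim

\demo{Proof} Let $x\in X$ and let $\xi$ be a covector at $f(x)$ with $f^*\xi\in K$. Then $P'(\xi,\eta)=P(f^*\xi,f^*\eta)=0$ for all $\eta$. So by (2.4), $N(f_*\varphi)$ is supported in the kernel of $P'$, and $f_*\varphi\in F(X')$ by (2.5).

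Let $p':W'_r\to M'$ and $\tau'$ be the frame space and the map associated to $P'$. Put $B=M\times_{M'}W'_r$, with projection $g:B\to M$. Like $W'_r$, it is obtained from a manifold by passing to bundles and open subsets, so it is a topological manifold. Applying $f^*$ to the tautological frame gives sections of $g^*T^*M$ which form a frame over $g^{-1}X$. The associated map $\tau_B$ is the base change of $\tau'$ followed by $f_d$. Therefore
$$\align
\tau^{\prime*}N(f_*\varphi)&=\tau^{\prime*}f_!\,f_d^*N(\varphi)\\
&=f_!\,\tau_B^*N(\varphi)\\
&=f_!\bigl(g^*c_r(\varphi)\times U\bigr)\qquad\text{by (4.2)}\\
&=p^{\prime*}f_*c_r(\varphi)\times U.
\endalign$$
This is the equation which defines $c_r(f_*\varphi)$.\qed\enddemo

In particular the classes are unchanged if $M$ is embedded in a larger manifold. They are also stable under deformation, in two senses.

\proclaim{4.5 Proposition} Let $P_t$, $0\leq t\leq1$, be a continuous family of almost symplectic structures on $X$ with the same strata. Then $c_r(\varphi)$ does not depend on $t$.\endproclaim

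\demo{Proof} Extend the family constantly to all real $t$. Apply (3.2), with $e=0$, to the pullback of $T^*M$ to $M\times\Bbb R$ and to $Y=X\times\Bbb R$. The construction of (4.1) gives a class in $H^{n-2r}_{X\times\Bbb R}(M\times\Bbb R)$. Its restriction to $M\times\{t\}$ is the class defined by $P_t$.\qed\enddemo

Now let the space vary. Let $X\subset M$ be compact, subanalytic and of positive codimension, and let $g:M\to\Bbb R$ be analytic. Write $X_t=X\cap g^{-1}(t)$ and $X_{[0,h]}=X\cap g^{-1}[0,h]$. For a constructible function $\varphi$ supported in $X$, put $\varphi_t=\varphi\cdot1_{X_t}$. Its specialization is the function on $X_0$ given by
$$\psi(x)=\lim_{t\downarrow0}\chi(\varphi_t\cdot1_{B_\epsilon(x)}),$$
for $\epsilon>0$ small.

\proclaim{4.6 Proposition} Let $P$ be a continuous subanalytic field of skew-symmetric forms on $T^*M|_X$ which makes $X_t$ almost symplectic for all small $t\geq0$. Suppose $\varphi_t\in F(X_t)$ for small $t>0$. Then $\psi\in F(X_0)$, and for small $h>0$ the classes $c_r(\psi)$ and $c_r(\varphi_h)$ have the same image in $H_{2r}(X_{[0,h]})$.\endproclaim

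\demo{Proof} Let $Y=X_{[0,h]}$, and let $K_Y$ be the kernel of $P$ over $Y$. By \cite{FM, 3.7} and its proof, $N(\varphi_h)-N(\psi)$ is the boundary of a subanalytic chain over $Y$ whose slices over the levels $t>0$ are the cycles $N(\varphi_t)$. If $h$ is small, no top-dimensional cell of this chain lies in a single level. Its support is then contained in the closure of the union of the supports of the slices, and hence in $K_Y$. It follows from (2.5) that $\psi\in F(X_0)$. It follows too that $N(\psi)=N(\varphi_h)$ in $H^n_{K_Y}(T^*M)$.

Applying $\tau^*$, we find that the two Chern classes have the same image in $H^{n-2r}_{p^{-1}Y}(W_r)$. The subset of $Y$ on which $P$ has rank $2s$ is subanalytic, and it meets each level in a set of dimension at most $2s$. So it has dimension at most $2s+1$. By (3.2) with $e=1$, the map $p^*$ is injective in degree $n-2r$.\qed\enddemo

\remark{Remark} For a torus action as in Example (2), apply this to the quotients $X_t=\Phi^{-1}(t\lambda)/G$ along a ray. It expresses the Chern classes of a nearby quotient, pushed forward to the singular quotient $X_0$, in terms of the Chern classes of the strata of $X_0$.\endremark

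Next we show that the new classes are integral lifts of Sullivan's.

\proclaim{4.7 Theorem} If $X$ is a compact almost symplectic variety and $\varphi\in F(X)$, then for all $r\geq0$,
$$w_{2r}(\varphi)\equiv c_r(\varphi)\pmod2,\qquad w_{2r+1}(\varphi)=0.$$\endproclaim

\demo{Proof} We may assume $\dim X<n$. Use mod 2 coefficients, and let $G=\Bbb Z/2\Bbb Z$ act on $T^*M$ by the antipodal map. By (2.5) and \cite{FM, 4.3}, $N(\varphi)$ is invariant. Since $H^k_K(T^*M)=0$ for $k<n$, it lifts uniquely to a class $N_G(\varphi)$ in equivariant cohomology with supports in $K$. The restriction of this class to the zero section has the form
$$\sum z_iu^i,\qquad z_i\in H^{n-i}_X(M)=H_i(X),$$
where $u$ generates $H^1(BG)$. Here $z_i=0$ for $i\geq n$.

We claim that $z_i=w_i(\varphi)$. Let $\pi:\PP T^*M\to M$ be the projection, and let $\zeta$ be the tautological class. Restricting $N_G(\varphi)$ to the complement of the zero section shows that the projectivized conormal cycle has class $\sum\zeta^j\pi^*z_j$. By \cite{FM, 4.6}, $w_i(\varphi)$ is obtained by multiplying this class by $\gamma^{n-1-i}$ and applying $\pi_*$, where $\gamma^k=\sum_a\zeta^{k-a}w^a(M)$. Now $\pi_*\zeta^{n-1+k}$ is the dual Stiefel-Whitney class $\bar w^k(M)$. So for $0\leq i,j<n$,
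$$\pi_*(\zeta^j\gamma^{n-1-i})=\sum_aw^a(M)\,\bar w^{j-i-a}(M)=\delta_{ij},$$
which proves the claim.

Let $G$ act trivially on $W_r$ and by $-1$ on $\Bbb R^{2r}$, so that $\tau$ is equivariant. By the Thom isomorphism,
$$\tau^*N_G(\varphi)=\Bigl(\sum_{j\geq0}y_ju^j\Bigr)\times U_G,$$
where $U_G$ is the equivariant Thom class and the $y_j$ are classes on $W_r$. Forgetting the action shows that $y_0=p^*c_r(\varphi)$. The restriction of $U_G$ to the origin is $u^{2r}$, so
$$\sum p^*w_i(\varphi)\,u^i=u^{2r}\sum_{j\geq0}y_ju^j.$$
Thus $p^*w_{2r}(\varphi)=p^*c_r(\varphi)$ and $p^*w_{2r-1}(\varphi)=0$. By (3.2), $p^*$ is injective in degrees $n-2r$ and $n-2r+1$.\qed\enddemo

The same argument, with the circle in place of $G$, identifies the classes of a complex variety.

\proclaim{4.8 Theorem} Let $X$ be a compact subvariety of a complex manifold $M$, with a Hermitian structure $P$. Then $c_r(\varphi)=c^{SM}_r(\varphi)$ for all $\varphi\in F(X)$.\endproclaim

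\demo{Proof} Use integer coefficients, and let $G=S^1$ act on $T^*M$ by means of $J$. As before, $N(\varphi)$ has a unique equivariant lift, with restriction $\sum z_iu^i$ to the zero section. Now $u$ has degree 2 and $z_i\in H_{2i}(X)$. It is known that $z_i=c_i^{SM}(\varphi)$ \cite{Gi}, \cite{AMSS}. (By the uniqueness of the lift, (2.4) holds equivariantly for holomorphic maps. By (2.3) the formula is true for the function 1 on a complex manifold, because $(T^*M,J)\cong TM$. Resolution of singularities gives the general case.)

Extend $P$ to $M$ so that it remains $J$-invariant and nonnegative. Let $W_r^J\subset W_r$ consist of the frames with $\beta_j=J\alpha_j$ for all $j$. Over $W_j^J$ the bundle $V_j$ is $J$-invariant, and $P(\alpha,J\alpha)>0$ on $V_j-K_j$. Hence $V_j-K_j\cong W^J_{j+1}\times(0,\infty)$, and the proof of (3.2) applies to $W^J_r$.

On $W_r^J\times\Bbb C^r$ the map $\tau$ is equivariant, and the equivariant Thom class of $\Bbb C^r$ restricts to $u^r$. By (4.2) and the last step of the preceding proof, $z_r$ and $c_r(\varphi)$ have the same pullback to $W_r^J$. So they are equal.\qed\enddemo

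We collect these results in the form of the Deligne-Grothendieck axioms.

\proclaim{4.9 Theorem} On the category of almost symplectic varieties, $F$ is a covariant functor, and for each $r\geq0$ there is an additive natural transformation $c_r:F\to H_{2r}(\,\cdot\,;\Bbb Z)$ with the following properties.
\roster
\item If $X$ is a submanifold of dimension $2m$ whose strata are its components, then $c_r(1_X)$ is Poincar\'e dual to $c^{m-r}(X)$.
\item If $X$ is compact, the degree of $c_0(\varphi)$ is $\chi(\varphi)$.
\item The classes are invariant under homotopy of $P$ and commute with specialization.
\item If $X$ is compact, the mod 2 reduction of $\sum c_r(\varphi)$ is the total Stiefel-Whitney class of $\varphi$.
\item If $X$ is a compact complex variety with a Hermitian structure, then $c_r$ is the Chern-MacPherson class.
\endroster\endproclaim

\demo{Proof} Naturality is (4.4). Statement (1) follows from (4.3) and naturality for the inclusion of $X$, and (2) from naturality for the map to a point. The remaining statements are (4.5)--(4.8).\qed\enddemo

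\heading 5. Complex symplectic varieties\endheading

The construction of frames in (3.2) is algebraic. Over the complex numbers it gives relations among the Chern-MacPherson classes, which hold in the Chow groups $A_*$. We allow the form to take values in a line bundle.

Let $E$ be a vector bundle of rank $n$ on a complex algebraic variety $Y$. Write $c_u(E)=\sum c^j(E)u^{n-j}$, where $u$ is an indeterminate. Let $\pi:\PP E\to Y$ be the bundle of lines, and let $Q=\pi^*E/\Cal O(-1)$. If $Z$ is a conic cycle in $E$ of dimension $n+e$, with no component in the zero section, we put
$$z(u)=\pi_*\bigl(c_u(Q)\frown[\PP Z]\bigr)=\sum z_iu^i,\qquad z_i\in A_{e+i}(Y).\tag{5.1}$$
This polynomial commutes with flat pullback in $Y$. We need three further properties.

(a) If $Z$ lies in a subbundle $V\subset E$, then $z(u)$ is the product of $c_u(E/V)$ and the corresponding polynomial of $Z$ in $V$. This is the Whitney formula for $Q$ on $\PP V$.

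(b) If $H$ is a line bundle, the intersection of the twisted cycle $Z\otimes H$ with the zero section of $E\otimes H$ is $z(c^1(H))$. Indeed, blowing up the zero section replaces $Z\otimes H$ by the subbundle $\Cal O(-1)\otimes H$ over $\PP Z$, and the quotient bundle is $Q\otimes H$.

(c) Let $Y$ be a closed subvariety of a nonsingular variety $M$, let $E=T^*M|_Y$, and let $Z$ be the conormal variety of a subvariety $S\subset Y$ of positive codimension in $M$. Then $(-1)^{\dim S}z(-u)=\sum c_i^{SM}(\operatorname{Eu}_S)u^i$, where $\operatorname{Eu}_S$ is the local Euler obstruction \cite{Sa}, \cite{Ke}. These are the Chern-Mather classes of $S$.

\proclaim{5.2 Theorem} Let $P:\bigwedge^2E\to L$ be a skew-symmetric form with values in a line bundle, and put $\ell=c^1(L)$. Suppose that the kernel $K\subset E$ of $P$ has dimension at most $n+e$, and that $Z$ is supported in $K$. Then there are classes $q_r\in A_{e+2r}(Y)$ such that
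$$z(u)=\sum_rq_r\,\bigl(u(u+\ell)\bigr)^r.$$\endproclaim

\demo{Proof} Let $p:W_j\to Y$ be the scheme of $j$-frames, where now $\alpha_i\in E$ and $\beta_i\in E\otimes L^{-1}$. Pairing with the frame gives a surjection
$$p^*E\to(p^*L\oplus\Cal O)^{\oplus j}.$$
Its kernel $V_j$ contains the pullback $K_j$ of $K$. As in (3.2), $W_{j+1}$ is a torsor under a vector bundle over $V_j-K_j$. In particular each $W_j$ is smooth over $Y$, of some constant relative dimension $\nu_j$.

Pullback to a vector bundle, or to a torsor under one, is an isomorphism on Chow groups \cite{Fn, 3.3}, \cite{G, 8.3}. A class in $A_{e+i}(Y)$ pulls back to a class on $V_j$ of dimension $e+i+\nu_j+n-2j$, whereas $\dim K_j\leq n+e+\nu_j$. By the localization sequence, restriction to $V_j-K_j$ is injective in this dimension if $i>2j$. Consequently
$$p^*:A_{e+i}(Y)\to A_*(W_{r+1})\quad\text{is injective for }i>2r.\tag{1}$$

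Since $v=u(u+\ell)$ is monic in $u$, there is a unique expansion
$$z(u)=\sum_r(q_r+q'_ru)\,v^r,\qquad q_r\in A_{e+2r}(Y),\quad q'_r\in A_{e+2r+1}(Y).$$
Over $W_{r+1}$ the cycle $Z$ lies in $V_{r+1}$, and $c_u(p^*E/V_{r+1})=v^{r+1}$. By (a), $p^*z(u)$ is divisible by $v^{r+1}$. The uniqueness of the expansion on $W_{r+1}$ gives $p^*q'_r=0$, and so $q'_r=0$ by (1).\qed\enddemo

\proclaim{5.3 Theorem} Let $X$ be a closed subvariety of a nonsingular variety $M$, and let $P:\bigwedge^2T^*M|_X\to L$ be a skew-symmetric form, with $\ell=c^1(L)$. Suppose that $X$ is a finite disjoint union of nonsingular locally closed subvarieties $S$ such that, over each $S$, the kernel of $P$ is the conormal bundle of $S$. If $\varphi$ is an integral combination of the functions $\operatorname{Eu}_{\overline S}$, then
$$\sum_ic_i^{SM}(\varphi)\,u^i=\sum_rq_r\,\bigl(u(u-\ell)\bigr)^r$$
for some classes $q_r\in A_{2r}(X)$.\endproclaim

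\demo{Proof} Replacing $M$ by $M\times\Bbb C$, we may assume that $X$ has positive codimension. The kernel of $P$ is closed, has dimension $\dim M$, and contains the conormal variety of each $\overline S$. Apply (5.2) with $e=0$, and then (c).\qed\enddemo

\proclaim{5.4 Corollary} Let $X$ be a quasi-projective Poisson variety with finitely many symplectic leaves, for example a quasi-projective symplectic variety in the sense of Beauville \cite{Be}. If $\varphi$ is constant on the leaves, then
$$c_i^{SM}(\varphi)=0\quad\text{in }A_i(X)\quad\text{for all odd }i.$$
In particular the odd Chern-MacPherson and Chern-Mather classes of $X$ vanish. If $X$ is projective, then also
\roster
\item $w_j(X)=0$ unless $j$ is divisible by 4, and
\item the Euler characteristic of the complement in $X$ of a general hypersurface of degree $d$ is an even polynomial in $d$.
\endroster\endproclaim

\demo{Proof} A symplectic variety has finitely many leaves \cite{K, 2.3}. When there are finitely many leaves they are locally closed subvarieties \cite{BG, 3.7}, so (5.3) applies with $L$ trivial. Hamiltonian flows are local analytic automorphisms of $X$ which preserve the leaves and are transitive on each of them. Hence the function $\operatorname{Eu}_{\overline S}$ is constant on leaves. It equals 1 on $S$ and vanishes off $\overline S$, so these functions form a basis for the functions constant on leaves. This proves the vanishing.

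Statement (1) now follows from (1.1)(3). The Euler characteristic in (2) is $\sum(-d)^i\deg c_i^{SM}(1_X)$, by the formula for the Chern class of a general hypersurface section \cite{A}.\qed\enddemo

\heading 6. Polar degrees\endheading

Let $\g$ be a complex semisimple Lie algebra of dimension $N$, identified with its dual by the Killing form $\kappa$. Let $O\neq\{0\}$ be a nilpotent orbit, of dimension $2k$. Its closure $X$ is a cone and a finite union of orbits. The conormal space to an orbit at $x$ is the centralizer of $x$, so the conormal variety $Z\subset\g\times\g$ of $X$ is the closure of
$$\{(x,\xi)\mid x\in O,\ [x,\xi]=0\}.$$
Let $\delta_i$ be the number of points of $Z\cap(A\times A')$, where $A$ and $A'$ are general affine subspaces of $\g$ of codimensions $i$ and $N-i$. These numbers are the degrees of the polar varieties of the projectivization of $X$. Thus $\delta_{2k}=\deg X$, and $\delta_i=0$ for $i>2k$. Also $\delta_0=0$, because $Z$ is invariant under scaling of $x$ and so does not dominate the second factor. Put
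$$B(a,b)=\sum_i\delta_i\,a^{N-i}b^i.$$

\proclaim{6.1 Theorem} There are integers $m_1,\dots,m_k$, with $m_k=\deg X$, such that
$$B(a,b)=\sum_{r=1}^km_r\,a^{N-2r}\bigl(b(a+b)\bigr)^r.$$
For $d\geq1$, a general polynomial of degree $d$ on $\g$ has exactly
$$\sum_{r=1}^km_r\,\bigl(d(d-1)\bigr)^r$$
critical points on $O$.\endproclaim

\demo{Proof} Let $Y$ be the closure of $X$ in $\PP(\Bbb C\oplus\g)$, with hyperplane class $h$, and let $E$ be the trivial bundle $Y\times\g$. The formula
$$P_{[x_0:x]}(\xi,\eta)=\kappa(x,[\xi,\eta])$$
defines a form on $E$ with values in $\Cal O(1)$. The points $[x_0:x]$ with $x$ in a given orbit of dimension $2s$ form a set of dimension at most $2s$, and there the kernel of $P$ has rank $N-2s$. So the kernel has dimension $N$. It contains the closure $\overline Z$ of $Z$ in $E$. By (5.2), the polynomial of $\overline Z$ satisfies
$$z(u)=\sum_rq_r\,\bigl(u(u+h)\bigr)^r,\qquad q_r\in A_{2r}(Y).$$
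Since $E$ is trivial, $c^j(Q)$ is the $j$th power of the hyperplane class of $\PP\g$. It follows from (5.1) that $\deg z_i=\delta_i$. Substitute $u=bh$ and take degrees. With $m_r=\deg q_r$ we obtain
$$B(1,b)=\sum_rm_r\bigl(b(b+1)\bigr)^r.$$
Here $m_0=\delta_0=0$ and $m_k=\delta_{2k}$. Homogenizing gives the first formula.

Now let $f(x_0,x)$ be a homogeneous polynomial of degree $d$. Its derivative with respect to $x$ is a section of $E\otimes\Cal O(d-1)$. Such sections generate this bundle at every point, including the points with $x_0=0$. By Bertini's theorem, a general one meets $\overline Z\otimes\Cal O(d-1)$ transversely, and only in the dense open subset lying over $O$. The points of intersection are the critical points of $f(1,x)$ on $O$. By property (b) of section 5, their number is $\deg z((d-1)h)=B(1,d-1)$.\qed\enddemo

Thus $B$ is invariant under the substitution $b\mapsto-a-b$, and half of the polar degrees determine the others. For some orbits projective duality supplies a second symmetry. Recall that $O$ is {\it distinguished} if the centralizers of its points consist of nilpotent elements. The open orbit of the nilpotent cone is an example.

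\proclaim{6.2 Corollary} If $O$ is distinguished, then $B(a,b)$ is a symmetric function of the three variables $a$, $b$ and $-a-b$. It is therefore a polynomial in $a^2+ab+b^2$ and $ab(a+b)$, and it is divisible by $(ab(a+b))^{N-2k}$.\endproclaim

\demo{Proof} By a theorem of Premet \cite{P}, $Z$ is an irreducible component of the variety of commuting pairs of nilpotent elements. The connected group $GL_2(\Bbb C)$ acts on this variety, so it preserves $Z$. In particular $Z$ is invariant under interchange of the two factors, and $B(a,b)=B(b,a)$. This transposition and the one given by (6.1) generate the symmetric group on three letters. Finally $a^{N-2k}$ divides $B$, and hence so do its transforms.\qed\enddemo

\remark{Example} The nilpotent cones of $\frak{sl}_3$ and $\frak{sp}_4$ have codimension 2, and their degrees are 6 and 8. After division by $(ab(a+b))^2$ there remains a symmetric polynomial of degree 2 or 4, which must be a multiple of a power of $a^2+ab+b^2$. So in these two cases
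$$B=6\,\bigl(ab(a+b)\bigr)^2(a^2+ab+b^2),\qquad B=8\,\bigl(ab(a+b)\bigr)^2(a^2+ab+b^2)^2.$$
The nonzero polar degrees are $6,18,24,18,6$ and $8,32,64,80,64,32,8$. They are obtained from the degree alone, with no analysis of the singularities.\endremark

\Refs
\widestnumber\key{AMSS}

\ref\key A\by P. Aluffi\paper Euler characteristics of general linear sections and polynomial Chern classes\jour Rend. Circ. Mat. Palermo\vol 62\yr 2013\pages 3--26\endref

\ref\key AMSS\by P. Aluffi, L. Mihalcea, J. Sch\"urmann and C. Su\paper Shadows of characteristic cycles, Verma modules, and positivity of Chern-Schwartz-MacPherson classes of Schubert cells\jour Duke Math. J.\vol 172\yr 2023\endref

\ref\key Be\by A. Beauville\paper Symplectic singularities\jour Invent. Math.\vol 139\yr 2000\pages 541--549\endref

\ref\key BS\by J.-P. Brasselet and M.-H. Schwartz\paper Sur les classes de Chern d'un ensemble analytique complexe\jour Ast\'erisque\vol 82--83\yr 1981\pages 93--147\endref

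\ref\key BG\by K. Brown and I. Gordon\paper Poisson orders, symplectic reflection algebras and representation theory\jour J. Reine Angew. Math.\vol 559\yr 2003\pages 193--216\endref

\ref\key CGG\by B. Claudon, P. Graf and H. Guenancia\paper Numerical characterization of complex torus quotients\paperinfo arXiv:2109.06738\endref

\ref\key F1\by J. H. G. Fu\paper Curvature measures of subanalytic sets\jour Amer. J. Math.\vol 116\yr 1994\pages 819--880\endref

\ref\key F2\bysame\paper Curvature measures and Chern classes of singular varieties\jour J. Differential Geom.\vol 39\yr 1994\pages 251--280\endref

\ref\key FM\by J. H. G. Fu and C. McCrory\paper Stiefel-Whitney classes and the conormal cycle of a singular variety\jour Trans. Amer. Math. Soc.\vol 349\yr 1997\pages 809--835\endref

\ref\key Fn\by W. Fulton\book Intersection Theory\publ Springer\yr 1984\endref

\ref\key G\by H. Gillet\paper Riemann-Roch theorems for higher algebraic K-theory\jour Adv. Math.\vol 40\yr 1981\pages 203--289\endref

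\ref\key Gi\by V. Ginzburg\paper $\frak G$-modules, Springer's representations and bivariant Chern classes\jour Adv. Math.\vol 61\yr 1986\pages 1--48\endref

\ref\key K\by D. Kaledin\paper Symplectic singularities from the Poisson point of view\jour J. Reine Angew. Math.\vol 600\yr 2006\pages 135--156\endref

\ref\key KS\by M. Kashiwara and P. Schapira\book Sheaves on Manifolds\publ Springer\yr 1990\endref

\ref\key Ke\by G. Kennedy\paper MacPherson's Chern classes of singular algebraic varieties\jour Comm. Algebra\vol 18\yr 1990\pages 2821--2839\endref

\ref\key M\by R. MacPherson\paper Chern classes for singular algebraic varieties\jour Ann. of Math.\vol 100\yr 1974\pages 423--432\endref

\ref\key Mi\by E. Michael\paper Continuous selections. I\jour Ann. of Math.\vol 63\yr 1956\pages 361--382\endref

\ref\key PW\by I. Panin and C. Walter\paper Quaternionic Grassmannians and Borel classes in algebraic geometry\jour St. Petersburg Math. J.\vol 33\yr 2022\endref

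\ref\key P\by A. Premet\paper Nilpotent commuting varieties of reductive Lie algebras\jour Invent. Math.\vol 154\yr 2003\pages 653--683\endref

\ref\key Sa\by C. Sabbah\paper Quelques remarques sur la g\'eom\'etrie des espaces conormaux\jour Ast\'erisque\vol 130\yr 1985\pages 161--192\endref

\ref\key Sc\by M.-H. Schwartz\paper Classes caract\'eristiques d\'efinies par une stratification d'une vari\'et\'e analytique complexe\jour C. R. Acad. Sci. Paris\vol 260\yr 1965\pages 3262--3264, 3535--3537\endref

\ref\key SL\by R. Sjamaar and E. Lerman\paper Stratified symplectic spaces and reduction\jour Ann. of Math.\vol 134\yr 1991\pages 375--422\endref

\ref\key Su\by D. Sullivan\paper Combinatorial invariants of analytic spaces\inbook Proceedings of Liverpool Singularities Symposium I\bookinfo Lecture Notes in Math. 192\publ Springer\yr 1971\pages 165--168\endref

\ref\key T\by B. Tighe\paper Symmetries and vanishing theorems for symplectic varieties\paperinfo arXiv:2410.07515\endref

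\endRefs
\enddocument
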